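\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MD}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\FP}{\mathrm{FPdim}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

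\begin{document}

\begin{center}
{\LARGE\bf Quantum subgroups of type B and C\\ at odd roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We classify the module categories and the \'etale algebras of the fusion categories attached to $U_q(\mathrm{so}_{2n+1})$ and $U_q(\mathrm{sp}_{2k})$ when $q^2$ has odd order. The rank and the order are arbitrary, and no exceptional case occurs: everything comes from one invertible object of order two. This solves Ocneanu's problem on quantum subgroups for these two series. For the modular subcategory given by the root lattice, the result depends only on the modular data.

\bigskip
\begin{center}{\large\bf Introduction}\end{center}

Fix a simple Lie algebra $\g$ with lacing number $r^\vee$, and a root of unity $q$. Write $\ell$ for the order of $q^2$. The tilting modules of $U_q(\g)$ modulo negligible morphisms form a ribbon fusion category $\cB(\g,q)$ \cite{AP,BK,Sa}. Ocneanu posed the problem of classifying its {\it quantum subgroups} \cite{Oc}, that is, its indecomposable semisimple module categories \cite{Os}. The main step is to find the connected \'etale algebras \cite{DNO}. These are the categorical counterpart of conformal extensions of vertex operator algebras \cite{KO}.

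For $\g=\mathrm{sl}_2$ the answer is the ADE classification \cite{KO,Os}. In higher rank, the case $r^\vee\mid\ell$, which contains the Wess--Zumino--Witten categories, has received the most attention. Schopieray bounded the exceptional levels in rank two \cite{Sc1}. Gannon obtained a bound which is cubic in the rank \cite{Ga2}, and his method gives all the \'etale algebras in rank less than $7$ (see the introduction of \cite{EK}). For unbounded rank, Edie-Michell and Katumba classified those \'etale algebras of type A which are $1$-super-transitive \cite{EK}.

We treat the remaining classical case, in which $\g$ has type B or C and $\ell$ is odd. These categories were studied by Rowell \cite{Ro}. In general they are not Galois conjugate to unitary categories \cite{Ro,Sc2}, so the results above do not cover them. We classify their quantum subgroups in every rank and for every odd $\ell$. We know of no earlier complete classification in the literature for a series in which both the rank and the level are arbitrary. The case $r^\vee\mid\ell$ and the types F and G are not treated here.

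\medskip
\begin{center}{0.1. \bf Modular data and main theorems}\end{center}

Let $n,k\geq1$ and $\ell=2n+2k+1$, and let $\zeta$ be a primitive $\ell$-th root of unity. In Definition \ref{dfn_data} we write down modular data $\MD(n,k,\zeta)$ indexed by the Young diagrams in an $n\times k$ box. The subcategory of $\cB(\g,q)$ given by the root lattice has data of this form, both for $\mathrm{so}_{2n+1}$ and for $\mathrm{sp}_{2k}$ (Propositions \ref{prop_B} and \ref{prop_C}).

\begin{mainthm}\label{main_A}
Let $\cC$ be a modular category with modular data $\MD(n,k,\zeta)$.
\begin{enumerate}
\item The unit object is the only connected \'etale algebra in $\cC$.
\item The only fusion subcategories of $\cC$ are the trivial one and $\cC$.
\item Every braided autoequivalence of $\cC$ is isomorphic to the identity.
\item The regular module category is the only indecomposable semisimple module category over $\cC$.
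\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{main_B}
Let $\g$ be of type $B_r$ or $C_r$ with $r\geq2$, and let $q^2$ have odd order $\ell\geq 2r+3$. Then $\cB(\g,q)\cong\cC\boxtimes\cP$, where $\cC$ is the root lattice subcategory and $\cP$ has two simple objects, both invertible. Every connected \'etale algebra in $\cB(\g,q)$ lies in $\cP$. The indecomposable semisimple module categories over $\cB(\g,q)$ are as follows.
\begin{enumerate}
\item If $\g$ is of type $B_r$ and $q^{r\ell}=-1$, there is only the regular one.
\item Otherwise there are exactly two: the regular one, and $\cC$ with $\cP$ acting through its fiber functor.
\end{enumerate}
\end{mainthm}

It also follows that the categories in Main Theorem \ref{main_A} satisfy only the tautological relations in the Witt group (Corollary \ref{cor_witt}).

\medskip
\begin{center}{0.2. \bf The Frobenius--Perron object}\end{center}

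Let $A\neq\one$ be a connected \'etale algebra. The first step adapts an idea of Gannon \cite{Ga2}: the Galois associates of the unit object occur in local $A$-modules, and this forces $A$ to contain a weight of bounded size. That size grows with the rank.

In a non-unitary modular category, the column of the $S$-matrix which gives the Frobenius--Perron dimension need not be a Galois associate of the unit column (cf.\ \cite{Ga1}). Its label also occurs in a local module. In our case, after a Galois conjugation, this label is the full rectangle $R$. Up to an invertible object, $R$ is the spin representation (cf.\ \cite{Ro}). Thus $R\otimes R$ consists of the exterior powers $\La^j$ of the vector representation, and $A$ must contain one of them with $j\geq1$.

\medskip
\begin{center}{0.3. \bf Two decompositions and a congruence}\end{center}

To exclude $\La^j$ we use the commutative algebra $\End(\La^j\otimes R)$, which has two natural decompositions into lines. A local module containing $R$ yields an element which is sparse in both. We compare the two decompositions by the argument which bounds the strength of a design by its number of distances \cite{De,DGS}. The usual positivity is replaced by the non-degeneracy of a trace form. The outcome is that a quadratic congruence modulo $\ell$ has many solutions in a short interval, which is impossible by elementary number theory.

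\medskip
Section 1 collects the general facts on \'etale algebras and introduces the two decompositions. Section 2 describes the modular data and the object $R$. The main theorems are proved in Section 3. The Appendix contains the count of solutions of the congruence.

\section{Preliminary}

\subsection{Notations}
All categories are linear over $\C$, and module categories are finite and semisimple. In a ribbon fusion category we write:
\begin{itemize}
\item[] $c$ for the braiding, $\theta$ for the twist and $\tr$ for the categorical trace,
\item[] $d_\la\neq0$ for the dimension of a simple object $\la$,
\item[] $S_{\la\mu}$ for the trace of the double braiding on $\la\otimes\mu$,
\item[] $[Y:\la]$ for the multiplicity of $\la$ in $Y$, and $\la\subset Y$ if it is nonzero.
\end{itemize}
The double braiding acts on a summand $\nu\subset\la\otimes\mu$ by $\theta_\nu/\theta_\la\theta_\mu$. If it is the identity, $\la$ and $\mu$ {\it centralize} each other. In a modular category, the maps $\la\mapsto S_{\la\mu}/d_\mu$ are the distinct characters of the Grothendieck ring, and $\one$ is the only simple object which centralizes all objects \cite{BK,EGNO}.

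\subsection{\'Etale algebras and module categories}
An algebra $(A,m_A,\eta)$ in a braided fusion category is {\it \'etale} if it is commutative and separable. It is {\it connected} if $[A:\one]=1$. In that case let $\varepsilon:A\to\one$ be the morphism with $\varepsilon\eta=\id$. The pairing $\varepsilon m_A$ is non-degenerate \cite[Section 3]{DMNO}. Let $\gamma:\one\to A\otimes A$ be its copairing and set
\[
\Delta=(\id\otimes m_A)(\gamma\otimes\id):A\to A\otimes A .
\]
This is a bimodule morphism with $(\id\otimes\varepsilon)\Delta=\id_A$. An $A$-module is {\it local} if its action is invariant under the double braiding.

\begin{lem}\label{lem_twist}
Suppose that all twists have odd order. Then a connected \'etale algebra $A$ satisfies $\theta_A=\id$ and $\dim A\neq0$.
\end{lem}
\begin{proof}
Commutativity and naturality of $\theta$ give $\varepsilon m_A(\theta_A\otimes\theta_A)=\varepsilon m_A$. The pairing is non-degenerate, so $\theta_\la^2=1$, and hence $\theta_\la=1$, for all $\la\subset A$. It follows that $\dim A=\varepsilon m_A\gamma=\varepsilon m_A\Delta\eta$.

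The category of $A$-bimodules is semisimple, and the bimodule morphisms $A\otimes A\to A$ form the line $\Hom(\one,A)$. So the bimodule morphisms $A\to A\otimes A$ are the multiples of $\Delta$. By separability, $m_A\Delta$ is a nonzero scalar.
\end{proof}

We use the following known results.

\begin{thm}[{\cite[Theorems 1.17 and 4.1]{KO}}]\label{thm_KO}
Let $A$ be a connected \'etale algebra in a modular category, with $\theta_A=\id$ and $\dim A\neq0$. The twist acts by a scalar on each simple local $A$-module. For each simple object $\mu$,
\[
\sum_\la[A:\la]\,S_{\la\mu}=\sum_M[M:\mu]\dim M,
\]
where $M$ runs over the simple local $A$-modules.
\end{thm}

For a non-degenerate braided fusion category $\cC$, let $\cC_A^0$ be the category of local modules. The algebra $A$ is {\it Lagrangian} if $\cC_A^0$ is trivial. The Drinfeld center $\cZ(\cC)$ is equivalent to $\cC\boxtimes\cC^\rev$.

\begin{thm}[{\cite[Proposition 4.8]{DMNO}, \cite[Theorem 3.6 and Proposition 3.7]{DNO}}]\label{thm_DNO}
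\leavevmode
\begin{enumerate}
\item The indecomposable module categories over a fusion category correspond bijectively to the Lagrangian algebras in its center.
\item Let $\cC_1,\cC_2$ be non-degenerate. The connected \'etale algebras in $\cC_1\boxtimes\cC_2$ are parametrized by the following data: connected \'etale algebras $A_i\in\cC_i$, fusion subcategories $\cD_i\subset(\cC_i)^0_{A_i}$, and a braided equivalence $\cD_1\cong\cD_2^\rev$. If the $\cD_i$ are trivial, the algebra is $A_1\boxtimes A_2$. The algebra is Lagrangian if and only if $\cD_i=(\cC_i)^0_{A_i}$ for $i=1,2$.
\end{enumerate}
\end{thm}

\subsection{The crossed decomposition}\label{sec_crossed}
Let $\cC$ be a ribbon fusion category whose simple objects are self-dual. Fix simple objects $\la,R$ and put $\cE=\End(\la\otimes R)$. This algebra decomposes according to the summands of $\la\otimes R$. We now define a second decomposition. For an object $Y$, let $\cE^Y$ be the span of the morphisms
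\[
(\id_\la\otimes b)(a\otimes\id_R),\qquad a:\la\to\la\otimes Y,\quad b:Y\otimes R\to R .
\]
Then $\cE^Y$ is the sum of the $\cE^\nu$ over the simple $\nu\subset Y$, and $\cE^{\one}=\C\,\id$.

\begin{lem}\label{lem_crossed}
\leavevmode
\begin{enumerate}
\item $\cE=\bigoplus_\nu\cE^\nu$ and $\dim\cE^\nu=[\la\otimes\la:\nu]\,[R\otimes R:\nu]$.
\item $\cE^Y\cE^{Y'}\subset\cE^{Y\otimes Y'}$.
\item The form $(f,f')\mapsto\tr(ff')$ is non-degenerate on $\cE$, and the subspaces $\cE^\nu$ are mutually orthogonal.
\item Let $W\in\cE$ be given by a loop labelled by a simple object $X$ which encircles both strands. Then $W\in\cE^{X\otimes X}$, and $W$ acts on a summand $\mu\subset\la\otimes R$ by $S_{X\mu}/d_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
By duality $\cE\cong\Hom(\la\otimes\la\otimes R,R)$, and decomposing $\la\otimes\la$ gives (1). The product of the morphisms attached to $(a,b)$ and $(a',b')$ is attached to $((a\otimes\id)a',\,b(\id\otimes b'))$, which gives (2).

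The form in (3) is non-degenerate because simple objects have nonzero dimension. The partial trace over $\la$ of $a:\la\to\la\otimes\nu$ lies in $\Hom(\one,\nu)$. Hence $\tr$ vanishes on $\cE^\nu$ for $\nu\neq\one$, and orthogonality follows from (2).

For (4), a vertical line between the two strands meets the loop twice. Cutting there expresses $W$ through $X\otimes X$. The eigenvalues are obtained by sliding the loop onto the summand $\mu$.
\end{proof}

\begin{lem}\label{lem_element}
Let $A$ be a connected \'etale algebra and $M$ an $A$-module. Suppose that $\la\subset A$ and $R\subset M$. Then there is an element
\[
\varrho\in\id+\bigoplus_{\one\neq\nu\subset A}\cE^\nu
\]
which factors through $M$.
\end{lem}
\begin{proof}
Choose $\iota:\la\to A$, $p:A\to\la$, $u:R\to M$ and $\pi:M\to R$ with $p\iota=\id$ and $\pi u=\id$. Let $m_M$ be the action and $\delta=(\id\otimes m_M)(\gamma\otimes\id):M\to A\otimes M$. The morphism
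\[
\varrho=(p\otimes\pi)\,\delta\,m_M\,(\iota\otimes u)
\]
factors through $M$. Associativity gives $\delta m_M=(\id\otimes m_M)(\Delta\otimes\id)$. Thus $\varrho=(\id\otimes b)(a\otimes\id)\in\cE^A$, where
\[
a=(p\otimes\id)\Delta\iota,\qquad b=\pi m_M(\id\otimes u).
\]
The projection of $A$ onto its unit summand is $\eta\varepsilon$. Since $(\id\otimes\varepsilon)a=\id_\la$ and $b(\eta\otimes\id)=\id_R$, the component of $\varrho$ in $\cE^\one$ is $\id$.
\end{proof}

\section{Quantum groups and modular data}

We recall the description of $\cB(\g,q)$ for $\g$ of type B or C and odd $\ell$ \cite{AP,Sa,Ro}. Normalize the invariant form $\langle-,-\rangle$ so that short roots have square length $2$. In type B, fix a square root of $q$. Let $\rho$ be the Weyl vector and $\vartheta$ the highest short root. The simple objects are the dominant weights $\la$ with $\langle\la+\rho,\vartheta\rangle<\ell$, and
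\begin{equation}\label{eq_ST}
\theta_\la=q^{\langle\la,\la+2\rho\rangle},\qquad
d_\la=\chi_\la(q^{2\rho}),\qquad
S_{\la\mu}=d_\mu\,\chi_\la(q^{2(\mu+\rho)}).
\end{equation}
Here $\chi_\la$ is the Weyl character. The fusion coefficients count direct summands of tilting modules, so they are at most the classical tensor product multiplicities.

\subsection{Type B}
From now on $n,k\geq1$,
\[
N=2n+1,\qquad \ell=2n+2k+1,
\]
and $\zeta$ is a primitive $\ell$-th root of unity.

Let $\mathcal Y$ be the set of partitions with at most $n$ rows and $k$ columns. For $\la\in\mathcal Y$ and $1\leq i\leq n$, put $x_i(\la)=2\la_i+N-2i$. These are odd integers with $\ell-2\geq x_1>\dots>x_n\geq1$. Let $g_\la\in\mathrm{SO}(N)$ have the eigenvalues $1,\zeta^{\pm x_1},\dots,\zeta^{\pm x_n}$.

\begin{dfn}\label{dfn_data}
A modular category has the modular data $\MD(n,k,\zeta)$ if its simple objects can be labelled by $\mathcal Y$, with $\one=\emptyset$, so that
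\[
S_{\la\mu}=\chi_\mu(g_\emptyset)\,\chi_\la(g_\mu),\qquad
\theta_\la=\zeta^{\sum_i\la_i(\la_i+N-2i)} .
\]
Here $\chi_\la$ denotes the irreducible character of $\mathrm{SO}(N)$.
\end{dfn}

Put $y_i(\la)=x_i(\la)/2\in\Z/\ell$, and identify $\Omega=\{1,\dots,n+k\}$ with the nonzero elements of $\Z/\ell$ up to sign. Then $\la\mapsto\{\pm y_i(\la)\}$ is a bijection from $\mathcal Y$ to the $n$-element subsets of $\Omega$. It sends $\emptyset$ to $\{k+1,\dots,k+n\}$. In Weyl's formula we may take $\zeta^{y_j}$ as the square root of $\zeta^{x_j}$. This gives
\begin{equation}\label{eq_det}
S_{\la\mu}=\frac{D(\la,\mu)}{D(\emptyset,\emptyset)},\qquad
\theta_\la=\zeta^{\sum_i(y_i(\la)^2-y_i(\emptyset)^2)},
\end{equation}
where $D(\la,\mu)=\det\bigl(\zeta^{2y_i(\la)y_j(\mu)}-\zeta^{-2y_i(\la)y_j(\mu)}\bigr)_{i,j}$.

The symmetric matrix $G=(\zeta^{2ab}-\zeta^{-2ab})_{a,b\in\Omega}$ satisfies $G^2=-\ell$. Up to signs of rows and columns, $D$ is the matrix of its $n\times n$ minors, so $D$ is invertible. Comparing with \eqref{eq_ST}, we obtain:

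\begin{prop}\label{prop_B}
If $q^2$ has order $\ell$, the root lattice subcategory of $\cB(\mathrm{so}_{N},q)$ is modular with data $\MD(n,k,q^2)$.
\end{prop}

\subsection{The rectangle}\label{sec_rect}
Let $\cC$ be any modular category with data $\MD(n,k,\zeta)$. Its fusion rules are those of the category in Proposition \ref{prop_B}. In particular all simple objects are self-dual. The map $\la\mapsto\chi_\la$ embeds the Grothendieck ring into the functions on $\{g_\mu\}_{\mu\in\mathcal Y}$. Set
\[
X=(1),\qquad \La^j=(1^j),\qquad R_i=(k^{n-i},(k-1)^i),\qquad R=R_0
\]
for $0\leq i,j\leq n$. For $0\leq s\leq n$, let $E_s=\La^{\min(2s,N-2s)}$. Thus $E_0,\dots,E_n$ is a reordering of $\La^0,\dots,\La^n$, with $E_0=\one$ and $E_n=X$.

\begin{lem}\label{lem_fusion}
\leavevmode
\begin{enumerate}
\item $\la\otimes X$ is the sum of the diagrams in $\mathcal Y$ which differ from $\la$ by one box, together with $\la$ itself if $\la_n>0$. In particular $X$ generates $\cC$.
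\item $R\otimes R=\bigoplus_{s=0}^nE_s$ and $\La^j\otimes R=\bigoplus_{i=0}^jR_i$.
\item If $E_s\subset X^{\otimes2e}$, then $s\leq e$.
\item $[\La^j\otimes\La^j:E_s]\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is the Pieri rule for $\mathrm{SO}(N)$. A diagram with first row $k+1$ has $x_1=\ell$, so its character vanishes at every $g_\mu$.

(2) Let $\Sigma_i$ be the representation of $\mathrm{Spin}(N)$ with highest weight $((3/2)^i,(1/2)^{n-i})$. Classically,
\[
\Sigma_0\otimes\Sigma_0=\bigoplus_{j=0}^n\La^j,\qquad
\La^j\otimes\Sigma_0=\bigoplus_{i=0}^j\Sigma_i .
\]
Adding $\rho$ to the highest weight of $\Sigma_i$ gives the sequence $(n+1,n,\dots,1)$ with $n+1-i$ omitted. On the other hand,
\begin{equation}\label{eq_yR}
y(R_i)=-(1,\dots,n-i,\ n-i+2,\dots,n+1)\quad\text{in }(\Z/\ell)^n .
\end{equation}
Lift $g_\mu$ to $\mathrm{Spin}(N)$ by the square roots chosen above. The two Weyl numerators differ by reversing and negating the rows. Hence $\chi_{R_i}(g_\mu)=(-1)^{n(n+1)/2}\chi_{\Sigma_i}(g_\mu)$, and (2) follows.

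(3) By (1), $E_s$ is the end of a path of $2e$ steps from $\emptyset$. If $2s\leq n$, then $E_s$ has $2s$ boxes and the claim is clear. Otherwise $E_s$ has the odd number $N-2s$ of boxes. The path then has a stationary step, which occurs at a diagram with at least $n$ boxes. So $2e\geq n+1+(n-(N-2s))=2s$.

(4) It is enough to bound the $\mathrm{SO}(N)$-invariants in $\La^j\C^N\otimes\La^j\C^N\otimes\La^{2s}\C^N$. They are $\mathrm{O}(N)$-invariants, since $-1$ acts trivially. Such invariants are spanned by complete contractions. Three alternating tensors admit at most one nonzero complete contraction, up to sign.
\end{proof}

\begin{lem}\label{lem_values}
\leavevmode
\begin{enumerate}
\item $\theta_{E_s}=\zeta^{2s(N-2s)}$ and $\theta_{R_i}/\theta_R=\zeta^{i(N+1-i)}$.
\item The numbers $w_i=S_{XR_i}/d_{R_i}$, $0\leq i\leq n$, are distinct.
\item If $\zeta^2=\exp(2\pi\sqrt{-1}/\ell)$, then $S_{\la R}/d_R=\FP(\la)$ for all $\la$.
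\end{enumerate}
\end{lem}
\begin{proof}
By definition $\theta_{\La^j}=\zeta^{j(N-j)}$. By \eqref{eq_det} and \eqref{eq_yR}, the exponent of $\theta_{R_i}/\theta_R$ is $(n+1)^2-(n+1-i)^2$. This proves (1).

Again by \eqref{eq_yR},
\[
w_i=\sum_{|a|\leq n+1}\zeta^{2a}-\zeta^{2(n+1-i)}-\zeta^{-2(n+1-i)} .
\]
The integers $n+1-i$ are distinct elements of $\Omega$, which proves (2).

In (3), the eigenvalues of $g_R$ are $\exp(2\pi\sqrt{-1}j/\ell)$ with $|j|\leq n$. Up to a factor independent of $\la$, the value $\chi_\la(g_R)$ is $\det(\sin(\pi x_ij/\ell))_{1\leq i,j\leq n}$. By the Vandermonde formula this is a constant times
\[
\prod_i\sin\frac{\pi x_i}{\ell}\ \prod_{i<i'}\Bigl(\cos\frac{\pi x_{i'}}{\ell}-\cos\frac{\pi x_i}{\ell}\Bigr)>0 .
\]
As $\chi_\emptyset=1$, the character $\la\mapsto\chi_\la(g_R)$ is positive on all simple objects. This property characterizes $\FP$.
\end{proof}

\subsection{Type C}
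The next proposition is the modular data version of the rank-level duality in \cite{Ro}.

\begin{prop}\label{prop_C}
Let $k\geq2$ and let $q^2$ have order $\ell$. The root lattice subcategory of $\cB(\mathrm{sp}_{2k},q)$ is modular with data $\MD(n,k,\zeta)$, where $\zeta$ is the $\ell$-th root of unity with $\zeta^{-2}=q^2$.
\end{prop}
\begin{proof}
The shifted weights $z=\la+\rho$ are the integer sequences $z_1>\dots>z_k>0$ with $z_1+z_2<\ell$. Each gives a $k$-element subset $\{\pm z_i\}$ of $\Omega$. Every such subset arises from exactly two sequences, which are related by $z_1\mapsto\ell-z_1$. Exactly one of the two weights lies in the root lattice. We label it by the element of $\mathcal Y$ belonging to the complementary subset. The unit gives $\{1,\dots,k\}$, so its label is $\emptyset$.

On the root lattice, \eqref{eq_ST} gives the twist $\zeta^{-\sum(z_i^2-\rho_i^2)}$. Passing to complements turns this into the twist in \eqref{eq_det}. The $S$-matrix $S'$ is proportional to the matrix of $k\times k$ minors of $G$, up to signs of rows and columns. Since $G^{-1}=-G/\ell$, Jacobi's identity for complementary minors gives
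\[
S'_{\la\mu}=\epsilon_\la\epsilon_\mu S_{\la\mu},\qquad \epsilon_\la=\pm1,\quad\epsilon_\emptyset=1 .
\]
So $S'$ is invertible. By the Verlinde formula, the fusion coefficients for $S'$ and $S$ differ by the factors $\epsilon_\la\epsilon_\mu\epsilon_\nu$. Both are nonnegative, so $\epsilon_\nu=\epsilon_\la\epsilon_\mu$ whenever $\nu\subset\la\otimes\mu$. From $R\subset X\otimes R$ we get $\epsilon_X=1$. Since $X$ generates, all the signs are $1$.
\end{proof}

\section{Classification}

Let $\cC$ have the modular data $\MD(n,k,\zeta)$. Twisting the scalars by a field automorphism of $\C$ changes $\zeta$ accordingly, and it does not affect the assertions of Main Theorem \ref{main_A}. In Sections \ref{sec_etale} and \ref{sec_auto} we therefore assume that $\zeta^2=\exp(2\pi\sqrt{-1}/\ell)$.

\subsection{\'Etale algebras}\label{sec_etale}
We apply Section \ref{sec_crossed} with $R$ the rectangle and $W$ the loop labelled by $X=(1)$. By Lemma \ref{lem_fusion} (2), for every simple $\la$ we have
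\[
\cE=\End(\la\otimes R)=\bigoplus_{s=0}^n\cE^{E_s} .
\]
Let $F_e$ be the span of $\id,W,\dots,W^e$. Lemma \ref{lem_crossed} and Lemma \ref{lem_fusion} (3) give
\begin{equation}\label{eq_degree}
F_e\subset\bigoplus_{s\leq e}\cE^{E_s}\qquad(e\geq0).
\end{equation}

\begin{lem}\label{lem_filtration}
Let $\la=\La^j$ and $0\leq e\leq j$. Then \eqref{eq_degree} is an equality, each summand has dimension one, and the trace form is non-degenerate on $F_e$.
\end{lem}
\begin{proof}
The operator $W$ has the distinct eigenvalues $w_0,\dots,w_j$, so $\dim F_e=e+1$. By Lemma \ref{lem_fusion} (4), each $\cE^{E_s}$ has dimension at most one. This gives the first two claims. The third follows from Lemma \ref{lem_crossed} (3).
\end{proof}

The following arithmetic fact is proved in the Appendix.

\begin{lem}\label{lem_count}
Let $1\leq t\leq n$ and suppose that $\ell\mid t(N-2t)$. Put $j=\min(2t,N-2t)$ and
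\[
I=\{\,i\in\Z \mid 0\leq i\leq j,\ \ \ell\text{ divides }i(N+1-i)\,\}.
\]
Then $2|I|<t$.
\end{lem}

\begin{thm}\label{thm_etale}
The only connected \'etale algebra in $\cC$ is $\one$.
\end{thm}
\begin{proof}
Suppose that $A\neq\one$ is a connected \'etale algebra. By Lemma \ref{lem_twist}, Theorem \ref{thm_KO} applies. Lemma \ref{lem_values} (3) gives
\[
\sum_\la[A:\la]S_{\la R}=d_R\,\FP(A)\neq0 .
\]
Hence there is a simple local $A$-module $M$ with $R\subset M$. All its summands have the twist $\theta_R$.

We first show that $E_s\subset A$ for some $s\geq1$. Suppose not, and take a simple $\la\subset A$ with $\la\neq\one$. The element $\varrho$ of Lemma \ref{lem_element} is then the identity. It factors through $M$, so every summand of $\la\otimes R$ has the twist $\theta_R=\theta_\la\theta_R$. Thus $\la$ centralizes $R$, hence $X\subset R\otimes R$, and hence all of $\cC$. This contradicts modularity.

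Let $t\geq1$ be minimal with $E_t\subset A$. Since $\theta_{E_t}=1$, we have $\ell\mid t(N-2t)$. Define $j$ and $I$ as in Lemma \ref{lem_count}, and put $r=|I|$. Then $2r<t$. Also $r\leq j$, because $1\notin I$.

Apply Lemma \ref{lem_element} to $\la=E_t=\La^j$. By the choice of $t$,
\begin{equation}\label{eq_gap}
\varrho-\id\in\bigoplus_{s\geq t}\cE^{E_s}.
\end{equation}
If $0\leq i\leq j$ and $i\notin I$, then $\theta_{R_i}\neq\theta_R$. So $R_i$ does not occur in $M$, and $\varrho$ vanishes on the summand $R_i$ of $\La^j\otimes R$. Therefore
\[
P=\prod_{i\in I}(W-w_i)\in F_r
\]
satisfies $\varrho P=0$. Moreover $P\neq0$, since it does not vanish on $R_1$.

For any $Q\in F_r$ we have $PQ\in F_{2r}$. By \eqref{eq_degree}, \eqref{eq_gap} and $2r<t$, the element $PQ$ is orthogonal to $\varrho-\id$. Hence
\[
\tr(PQ)=\tr(\varrho PQ)=0 .
\]
This contradicts the non-degeneracy of the trace form on $F_r$.
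\end{proof}

\subsection{Subcategories and autoequivalences}\label{sec_auto}

\begin{prop}\label{prop_simple}
Every simple object $\la\neq\one$ generates $\cC$.
\end{prop}
\begin{proof}
Suppose that $\la\otimes R$ is simple. Then the double braiding of $\la$ with $R$ is a scalar, and so is that of $\la$ with $R\otimes R$. The latter scalar is $1$, because $\one\subset R\otimes R$. Thus $\la$ centralizes $X$, which is impossible.

So $\dim\End(\la\otimes R)\geq2$. By Lemma \ref{lem_crossed} (1), $\la\otimes\la$ contains some $\La^j$ with $j\geq1$. By Lemma \ref{lem_filtration}, $E_1\subset\La^j\otimes\La^j$.

The same lemma shows that the algebra $\End(\La^n\otimes R)$ is generated by $\cE^{E_1}$ and that $\cE^{E_n}\neq0$. By Lemma \ref{lem_crossed} (2), $E_n=X$ occurs in a tensor power of $E_1$.
\end{proof}

\begin{prop}\label{prop_auto}
Every braided autoequivalence $\Phi$ of $\cC$ is isomorphic to the identity.
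\end{prop}
\begin{proof}
Since $R\subset X\otimes R$ and $X$ generates, the identity functor has no nontrivial monoidal automorphism. So the ribbon structure is unique, and $\Phi$ preserves $\theta$ and $S$. By Lemma \ref{lem_values} (3), $\Phi$ fixes $R$. Hence it permutes the $\La^j$. Evaluating the elementary symmetric functions at $g_R$ gives
\[
\frac{\FP(\La^j)}{\FP(\La^{j-1})}=\frac{\sin(\pi(N+1-j)/\ell)}{\sin(\pi j/\ell)}>1\qquad(1\leq j\leq n),
\]
because $j<N+1-j<\ell-j$. So $\Phi$ fixes every $\La^j$. These generate the representation ring of $\mathrm{SO}(N)$, so $\Phi$ fixes all simple objects.

We may now assume that the underlying functor of $\Phi$ is the identity. Its tensor structure acts on the morphisms between tensor products of simple objects. This action respects compositions and tensor products, and it fixes the braidings. For $\mu\subset\la\otimes X$, let $\phi(\la,\mu)$ be the scalar by which it acts on the line $\Hom(\la\otimes X,\mu)$. We claim that
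\begin{equation}\label{eq_square}
\phi(\la,\mu)\phi(\mu,\nu)=\phi(\la,\mu')\phi(\mu',\nu)
\end{equation}
in the following two situations.
\begin{enumerate}
\item[(a)] $\mu$ and $\mu'$ arise from $\la$ by adding a box in rows $i<i'$ respectively, and $\nu$ arises by adding both boxes.
\item[(b)] $\la_n>0$, $\nu$ arises from $\la$ by adding a box in row $i$, $\mu=\nu$ and $\mu'=\la$.
\end{enumerate}

In both cases $U=\Hom(\la\otimes X\otimes X,\nu)$ is two-dimensional, with a basis given by the paths through $\mu$ and $\mu'$. In this basis $\Phi$ is diagonal, and its eigenvalues are the two sides of \eqref{eq_square}. It commutes with $\sigma=\id\otimes c_{X,X}$. If \eqref{eq_square} fails, then $\sigma$ is diagonal too.

Let $L$ be the double braiding of $\la$ with the first $X$. Then $\sigma L\sigma$ is the double braiding of $\la\otimes X$ with the second $X$. On the path through $\mu$, the operator $\sigma^{-2}$ therefore has the eigenvalue $\theta_\mu^2/\theta_\la\theta_\nu$. Adding a box in row $i$ multiplies the twist by $\zeta^{x_i+1}$. So this eigenvalue is $\zeta^v$, where
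\[
v=x_i(\la)-x_{i'}(\la)\ \text{ in (a)},\qquad v=x_i(\la)+1\ \text{ in (b)}.
\]
In both cases $4\leq v\leq\ell-3$. On the other hand $\nu\neq\la$, so the eigenvalues of $\sigma^2$ on $U$ have the form $\theta_Y/\theta_X^2$ with $\one\neq Y\subset X\otimes X$. They equal $\zeta^2$ for $Y=(2)$ and $\zeta^{-2}$ for $Y=E_1$. This contradiction proves the claim.

By (a), the product of $\phi$ along an increasing path from $\emptyset$ to $\la$ does not depend on the path. Call it $\psi(\la)$. By (b), $\phi(\la,\la)$ has the same value $\alpha$ for all $\la$ with $\la_n>0$.

The morphism $\id_\la\otimes\mathrm{ev}_X$ has a nonzero component along each path $\la\to\mu\to\la$. Hence $\phi(\la,\mu)\phi(\mu,\la)=\phi(X,\emptyset)$ for every such path. Taking $\la=\mu=R$ shows that this common value is $\alpha^2$. With $\beta(\la)=\alpha^{|\la|}/\psi(\la)$, we obtain
\[
\phi(\la,\mu)=\alpha\,\beta(\la)/\beta(\mu)
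\]
for increasing, stationary and decreasing steps alike.

Thus $\Phi$ acts on $\Hom(X^{\otimes e},\mu)$ by $\alpha^e/\beta(\mu)$. Every simple object is a quotient of a tensor power of $X$. It follows that $\Phi$ acts on each $\Hom(\la\otimes\la',\mu)$ by $\beta(\la)\beta(\la')/\beta(\mu)$. So $\beta$ defines a monoidal isomorphism between $\Phi$ and the identity.
\end{proof}

\subsection{Module categories and Witt classes}
Combining Theorem \ref{thm_DNO} (2) with Theorem \ref{thm_etale} and Propositions \ref{prop_simple} and \ref{prop_auto}, we obtain:

\begin{cor}\label{cor_center}
The center $\cZ(\cC)=\cC\boxtimes\cC^\rev$ has exactly two connected \'etale algebras: the unit and one Lagrangian algebra.
\end{cor}

\begin{proof}[Proof of Main Theorem \ref{main_A}]
Parts (1), (2) and (3) are Theorem \ref{thm_etale}, Proposition \ref{prop_simple} and Proposition \ref{prop_auto}. Part (4) follows from Corollary \ref{cor_center} and Theorem \ref{thm_DNO} (1).
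\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main_B}]
Write $\ell=2n+2k+1$, with $n=r$ in type B and $k=r$ in type C. By Propositions \ref{prop_B} and \ref{prop_C}, Main Theorem \ref{main_A} applies to $\cC$. Note that $\cC$ is not pointed, since $\FP(X)>1$.

As $\cC$ is modular, $\cB(\g,q)\cong\cC\boxtimes\cP$, where $\cP$ is the centralizer of $\cC$ \cite{Mu,EGNO}. The category $\cB(\g,q)$ is faithfully $\Z/2$-graded with trivial component $\cC$. So $\cP$ has exactly one simple object $J\neq\one$, and $J$ is invertible.

The category $\cB(\g,q)$ is a braided subcategory of $\cC\boxtimes\cZ(\cP)$, and $\cZ(\cP)$ is pointed. Apply Theorem \ref{thm_DNO} (2) to this product. By Main Theorem \ref{main_A}, $A_1=\one$ and the pointed subcategory $\cD_1\subset\cC$ is trivial. Hence every connected \'etale algebra in $\cB(\g,q)$ lies in $\cP$.

A Lagrangian algebra in $\cZ(\cC)\boxtimes\cZ(\cP)$ is given by $A_1$, $A_2$ and an equivalence of $\cZ(\cC)^0_{A_1}$ with the reverse of the pointed category $\cZ(\cP)^0_{A_2}$. So $A_1\neq\one$. By Corollary \ref{cor_center}, $A_1$ is the unique Lagrangian algebra, and then $A_2$ is Lagrangian as well. Therefore the indecomposable module categories over $\cB(\g,q)$ are the categories $\cC\boxtimes\mathcal N$, with $\mathcal N$ an indecomposable module category over $\cP$.

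Besides the regular one, $\cP$ has one such module category if its associator is trivial, and none otherwise \cite{Os,EGNO}. For a braided category with fusion group $\Z/2$, the associator is trivial exactly when $\theta_J^2=1$.

It remains to compute $\theta_J$. Take the weight $(k+\frac12,\dots,k+\frac12)$ in type B and $(\ell-2k,0,\dots,0)$ in type C. By \eqref{eq_ST}, it defines the same character of the Grothendieck ring of $\cC$ as the unit does. So it centralizes $\cC$ \cite{Mu} and equals $J$. Again by \eqref{eq_ST},
\[
\theta_J^2=q^{n\ell(\ell-2n)}=q^{n\ell}\ \text{ in type B},\qquad
\theta_J^2=q^{2\ell(\ell-2k)}=1\ \text{ in type C}. \qedhere
\]
\end{proof}

A modular category has trivial Witt class if and only if it contains a Lagrangian algebra \cite{DMNO}.

\begin{cor}\label{cor_witt}
Let $\cC_1,\dots,\cC_m$ be modular categories as in Main Theorem \ref{main_A}, with arbitrary parameters. Then $\cC_1\boxtimes\dots\boxtimes\cC_m$ has trivial Witt class if and only if the factors can be arranged in pairs $\cC_a,\cC_b$ with $\cC_a\cong\cC_b^\rev$.
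\end{cor}
\begin{proof}
Such a pair has trivial Witt class. After removing all such pairs, it suffices to show that the remaining product has no connected \'etale algebra other than $\one$. We use induction on $m$.

By Theorem \ref{thm_DNO} (2), Main Theorem \ref{main_A} and the induction hypothesis, a nontrivial algebra gives a braided embedding of $\cC_1^\rev$ into $\cC_2\boxtimes\dots\boxtimes\cC_m$. This product has no nontrivial invertible object, so its factorization into prime modular categories is unique \cite[Section 4]{Mu}. Hence $\cC_1^\rev\cong\cC_b$ for some $b\geq2$, a contradiction.
\end{proof}

\section*{Appendix}

We prove Lemma \ref{lem_count}. Recall that $N$ and $\ell$ are odd and that $\ell\geq N+2$. Put $r=|I|$ and $b=\max I$, and suppose for contradiction that $t\leq2r$. Note that $0\in I$. We use four observations.

\begin{enumerate}
\item[(i)] {\it The integer $t$ has a common prime factor with $\ell$.} Indeed $\ell\mid t(N-2t)$ and $0<N-2t<\ell$. In particular $t\notin\{1,2,4,8\}$.

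\item[(ii)] {\it We have $b\leq j-1\leq2t-1$.} Indeed $\ell\mid j(N-j)$, so $j(N+1-j)\equiv j\not\equiv0\pmod\ell$.

\item[(iii)] {\it If $i<i'$ lie in $I$, then $i'-i$ has a common prime factor with $\ell$. At most one such pair has $i'-i=3$.} Indeed $\ell$ divides $(i'-i)(N+1-i-i')$, and $0<N+1-i-i'<\ell$. If $i'-i=3$, then $N+1-i-i'$ is an odd multiple of $\ell/3$. So it equals $\ell/3$, which determines the pair.

\item[(iv)] {\it If $i<i'<i''$ lie in $I$, then $\ell\mid(i'-i)(i''-i')(i''-i)$.} To see this, multiply $(i'-i)(N+1-i-i')$ by $i''-i$, multiply $(i''-i)(N+1-i-i'')$ by $i'-i$, and subtract.
\end{enumerate}

Call the differences of consecutive elements of $I$ {\it gaps}. By (iii), at most one gap is $3$ and all the others are at least $5$. A gap next to a gap $3$ is at least $6$, because the difference $8$ is excluded. Together with (ii), this gives
\[
5r-6\leq b\leq2t-1\leq4r-1\qquad\text{if }r\geq3 .
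\]
In particular $r\leq5$.

If $r=5$, then $b=19$, and the gaps are $3,6,5,5$ in this or the reverse order. Then $3\mid\ell$ by (iii) and $\ell\mid250$ by (iv), which is impossible.

If $r=4$, then $t\leq7$ by (i). This gives $14\leq b\leq13$, which is impossible.

Hence $r\leq3$, and $t\in\{3,5,6\}$ by (i).

If $t=5$, then $r=3$ and $b=9$, so the gaps are $3$ and $6$. Then $\ell\mid162$ by (iv), whereas $5\mid\ell$ by (i).

If $t\in\{3,6\}$, then $\ell$ divides the odd number $3(N-2t)$, which is less than $3\ell$. So $N-2t=\ell/3$, and
\[
\ell/3\ \text{ divides }\ i(2t+1-i)\qquad\text{for all }i\in I .
\]

Let $t=3$. Then $r\geq2$, so $1\leq b\leq5$ and $b(7-b)\in\{6,10,12\}$. From $\ell\geq N+2=\ell/3+8$ we get $\ell/3\geq5$. Thus $\ell=15$, $N=11$ and $b\in\{2,5\}$. But then $b(N+1-b)\in\{20,35\}$ is not divisible by $15$.

Let $t=6$. Then $r=3$, and $b$ is $9$, $10$ or $11$. The corresponding values of $b(13-b)$ are $36$, $30$ and $22$. The odd number $\ell/3=N-12\geq j>b$ divides this value, which forces $b=10$ and $\ell=45$. The gaps are then $3,7$ in some order, or $5,5$. By (iv), $45$ divides $210$ or $250$, which is false.

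All cases are excluded, so $2|I|<t$. \qed

\end{document}
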